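\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\fC}{\mathfrak C}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Var}{Var}

\title{Hilbertian complements in categorical Banach theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every model of an uncountably categorical, strongly finitely based Banach theory is the direct sum of the prime model and a space isomorphic to a Hilbert space, and that an $\ell_2$ type exists over the prime model. The second hypothesis holds whenever all elementary extensions of infinite codimension realize all types; we do not know whether it is automatic. Without it, we prove that the models in the Shelah--Usvyatsov theorem are minimal, as well as prime, over their Hilbert space.
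\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Henson's conjecture that an uncountably categorical Banach space is governed by a Hilbert space. By a \emph{Banach theory} we mean the complete continuous theory, in a countable language, of an infinite dimensional Banach space, possibly with extra structure. It is \emph{uncountably categorical} if it has only one model of some uncountable density character. Shelah and Usvyatsov proved the following form of the conjecture.

\begin{fct}[{\cite[Theorem 5.4]{SU}}]\label{SU}
Let $T$ be an uncountably categorical Banach theory. There is a wide type $p$ over some separable model such that Morley sequences in $p$ are isometric to orthonormal sequences, and every non-separable model is prime over such a sequence.
\end{fct}

A model is \emph{prime} over $A$ if it embeds elementarily over $A$ into every model containing $A$. It is \emph{minimal} over $A$ if no proper elementary submodel contains $A$. The \emph{prime model} is the one that is prime over $\emptyset$.

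Primeness says little about the norm away from the Hilbert subspace. Fact~\ref{SU} does not tell us, for instance, whether the models are reflexive. It also leaves open whether an $\ell_2$ type exists over the prime model, which is asked in \cite[Remark 5.5]{SU}. The geometric statement that one would like to have is this.

\begin{cnj}\label{cnj}
Every model of an uncountably categorical Banach theory is the direct sum of the prime model and a space isomorphic to a Hilbert space.
\end{cnj}

We prove this, and answer the question about the prime model, for theories that are \emph{strongly finitely based} (SFB) in the sense of Ben Yaacov, Berenstein and Henson \cite{BBH}. Roughly, SFB means that types with nearby definitions have nearby realizations; see Definition~\ref{dfn:sharp}.

\begin{thm}\label{main}
Let $T$ be an uncountably categorical Banach theory with prime model $M_0$.
\begin{enumerate}
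\item[(A)] A model that is prime over an infinite dimensional subspace is minimal over it. So in Fact~\ref{SU}, ``prime'' can be replaced by ``prime and minimal''.
\item[(B)] Suppose that $T$ is SFB. Then:
\begin{enumerate}
\item[(i)] Every model of $T$ is superreflexive.
\item[(ii)] There is a constant $C$ such that for all models $M\prec N$ there is a norm one projection of $N$ onto $M$ whose kernel is $C$-isomorphic to a Hilbert space.
\item[(iii)] There is a type $p$ over $M_0$ whose Morley sequences are isometric to orthonormal sequences. Every non-separable model is isomorphic to a model that is prime and minimal over $M_0\cup I$, for a Morley sequence $I$ in $p$.
\end{enumerate}
\item[(C)] $T$ is SFB provided that the following holds:
\begin{itemize}
\item[$(*)$] if $M\prec N$ are separable and $N/M$ is infinite dimensional, then $N$ realizes every type over $M$ in finitely many variables.
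\end{itemize}
\end{enumerate}
\end{thm}

For separable $M$ and non-separable $N$, the conclusion of $(*)$ follows from categoricity. So $(*)$ asks that codimension $\aleph_0$ behave like uncountable codimension. It holds for Hilbert spaces and for the spaces covered by the categoricity criterion of Henson and Raynaud (Remark~\ref{rmk:examples}). We know of no uncountably categorical Banach theory that fails to be SFB. However, we have not been able to remove this hypothesis, so \emph{Conjecture~\ref{cnj} is not proved here in full generality}.

The proof of (B) rests on a sampling argument. Take a sum of many small independent terms, and form a sequence of sparse random subsums. Any few of these hardly overlap, so they are close to being independent. Very many of them overlap heavily, so that, once centered, they satisfy an upper $\ell_2$ estimate. SFB lets us use both properties at once. The outcome is a single type with an upper $\ell_2$ estimate that norms all symmetric types (Theorem~\ref{thm:norming}).

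\subsection*{History and background}

Morley's theorem for metric structures is due to Ben Yaacov \cite{Ben} and to Shelah and Usvyatsov \cite{SU11}. After \cite{SU}, Hanson \cite{Han1,Han2} showed that a Morley sequence in a minimal wide type spans an indiscernible subspace, and that this subspace need not be type-definable. Henson and Raynaud \cite{HR} constructed uncountably categorical Banach spaces that are not isomorphic to Hilbert spaces. They verified a decomposition as in Conjecture~\ref{cnj} for their examples by direct computation.

Classical totally categorical theories are SFB, as a consequence of Zilber's theorem, whereas algebraically closed fields are not \cite{BBH}. The same paper shows, using functions of small support, that $L_p$ lattices are not SFB. Our sampling argument is an abstract version of that example.

We borrow conic classes of types, and the use of a point of continuity in a minimal class, from Krivine and Maurey \cite{KM}. Part (A) adapts Vaught's classical chain argument; see \cite{Noq,Han2} for related arguments in continuous logic. The main analytic tools are theorems of Pisier \cite{Pis} and Kwapie\'n \cite{Kwa}.

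\section{Preliminaries}

\subsection{Context}

Throughout, $T$ is an uncountably categorical Banach theory with a sort for each ball. Scalars are real; a complex structure counts as extra structure. We work in a monster model $\fC$ and use the forking calculus of \cite{BBHU,BU}, writing $\ind$ for independence. Tuples are bounded and at most countable, and $\|x\|$ denotes the supremum of the norms of the coordinates of $x$.

For types in finitely many variables, $d(r,s)$ is the least distance between realizations. For types of countable tuples, convergence in $d$ means convergence on each finite set of coordinates. A type over $A$ is \emph{atomic} if its set of realizations is definable over $A$.

\begin{fct}[\cite{Ben,SU11,BBHU}]\label{fct:cat}
\begin{enumerate}
\item $T$ is $\aleph_0$-stable and categorical in every uncountable density. Its non-separable models are saturated.
\item Over every set there is a model that is both prime and atomic.
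\item The atomic types over $A$ form a $d$-closed set, and are realized in every model containing $A$. Separable models that are atomic over $A$ are isomorphic over $A$.
\end{enumerate}
\end{fct}

\begin{fct}\label{fct:frag}
For each $\eps>0$, every non-empty set of $n$-types over a set has a non-empty relatively open subset (in the logic topology) of $d$-diameter at most $\eps$.
\end{fct}

Indeed, otherwise the usual binary tree gives continuum many $\eps$-separated types over a countable set, contradicting $\aleph_0$-stability.

\subsection{Types and averages}

We identify a type over a model with its global non-forking extension. A type $r$ is \emph{based on} $M$ if it does not fork over $M$, and $r|M$ is then its restriction. The \emph{canonical base topology}, or cb-topology, is given by the pseudometrics
$$\sup_b|\varphi(x,b)^r-\varphi(x,b)^s|,$$
where $\varphi$ ranges over formulas. It is completely metrizable on each product of sorts, and it refines the logic topology. Both $d$ and these pseudometrics may be computed over any model on which $r$ and $s$ are based.

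\begin{dfn}\label{dfn:sharp}
A type $r$ is \emph{sharp} if every sequence of types that converges to $r$ in the cb-topology converges to $r$ in $d$. The theory is \emph{SFB} if all types in finitely many variables are sharp \cite{BBH}.
\end{dfn}

In an SFB theory the types of countable tuples are clearly sharp as well.

The \emph{convolution} $r*s$ is the type of the sum of independent realizations of $r$ and $s$. It is commutative. By definability of types, it is separately continuous in the logic topology over any model. A type $r$ is \emph{symmetric} if $r=-r$. Independent elements with symmetric types form a $1$-unconditional sequence.

An indiscernible sequence $\bar a=(a^l)_{l<\omega}$ has a global \emph{average type} $\Av(\bar a)$, given by $\varphi(x,b)\mapsto\lim_l\varphi(a^l,b)$. The following is standard in stable theories.

\begin{fct}\label{fct:av}
\begin{enumerate}
\item For each $\varphi$, the means $\frac1k\sum_{l<k}\varphi(a^l,b)$ converge to $\varphi(x,b)^{\Av(\bar a)}$, uniformly in $\bar a$ and $b$.
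\item The average of a Morley sequence in $r$ is $r$.
\item Let $\bar a$ be indiscernible over $B$, and let $M\supseteq B\bar a$ be a model. Then $\Av(\bar a)$ is based on $M$, and its Morley sequences over $M$ have the same type over $B$ as $\bar a$.
\end{enumerate}
\end{fct}

Clause (1) and uniform continuity of formulas give the form in which we mostly use sharpness.

\begin{obs}\label{obs}
Let $r$ be a sharp type in finitely many variables, and let $\eps>0$. There are $k$ and $\delta>0$ with the following property. If $\bar u,\bar a$ are indiscernible sequences, $\Av(\bar a)=r$, and $\|u^l-a^l\|\le\delta$ for $l<k$, then $d(\Av(\bar u),r)<\eps$.
\end{obs}

\subsection{Banach space facts}

Since $\fC$ is stable and saturated, it does not contain the spaces $\ell_\infty^n$ uniformly. By \cite{MP} it has finite cotype. So we can fix $\kappa\in[2,\infty)$ and $C_0$ such that every finite $1$-unconditional sequence in $\fC$ satisfies
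\begin{equation}\label{cotype}
\Big(\sum\|a_i\|^\kappa\Big)^{1/\kappa}\le C_0\Big\|\sum a_i\Big\|.
\end{equation}

\begin{fct}\label{fct:ban}
\begin{enumerate}
\item \cite{KM} A separable infinite dimensional stable Banach space has a spreading model isometric to the standard basis of $\ell_s$, for some $s\in[1,\infty)$.
\item \cite{GL} A stable Banach space not containing $\ell_1$ is reflexive.
\item \cite{Pis} If $X$ does not contain the spaces $\ell_1^n$ uniformly, there is $K$ such that on every finite product of finite probability spaces the operator
$$\Pi F=\sum_i\big(\E[F\mid\omega_i]-\E F\big)$$
has norm at most $K$ on $L_2(X)$.
\item \cite{Kwa} A Banach space whose type $2$ and cotype $2$ constants are at most $C$ is $C^2$-isomorphic to a Hilbert space.
\end{enumerate}
\end{fct}

Clause (3) comes from Pisier's theorem for commuting norm one projections $E_i$ on such a space: the semigroup $\prod_i(E_i+e^{-t}(1-E_i))$ extends holomorphically to a sector, with uniform bounds. One applies it in $L_2(X)$, with $E_i$ integration in the $i$-th variable; then $\Pi$ is the coefficient of $e^{-t}$. See also \cite{Mau}.

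\section{Categoricity and sharp types}

In this section we do not assume SFB. We prove parts (A) and (C) of Theorem~\ref{main}.

\begin{prp}\label{prp:minimal}
If $A$ is an infinite dimensional subspace, every model prime over $A$ is minimal over $A$.
\end{prp}

\begin{proof}
Let $N$ be atomic over $A$. Every prime model over $A$ embeds in $N$ over $A$, so it suffices to show that $N$ is minimal. Suppose $A\subseteq N'\prec N$ and $b\in N\setminus N'$.

Choose a countably infinite, bounded, $\frac12$-separated set $A_0\subseteq A$. An atomic type is isolated using countably many parameters. So by closing off $\omega$ times we find a countable $A_1$ with $A_0\subseteq A_1\subseteq A$, and separable models $N_1'\prec N'$ and $N_1\prec N$, such that $A_1\subseteq N_1'\subseteq N_1$, $b\in N_1$, and $N_1$ is atomic over $A_1$.

By Fact~\ref{fct:cat}(3), every separable model atomic over $A_1$ is isomorphic over $A_1$ to $N_1'$, and therefore has a proper elementary extension of the same kind. Iterate this $\omega_1$ times, taking completions at limits. We get a non-separable model atomic over $A_1$. It is saturated, so all types over $A_1$ are atomic.

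Now take the limit of the types $\tp(a/A_1)$, $a\in A_0$, along a non-principal ultrafilter. As the limit is atomic, the convergence holds in $d$. But these types are $\frac12$-separated, a contradiction.
\end{proof}

The next lemma is the usual domination property of atomic types.

\begin{lem}\label{lem:dom}
Let $M\subseteq A$, where $M$ is a model, and let $\tp(a/A)$ be atomic. If $A\ind_MB$, then $Aa\ind_MB$.
\end{lem}

\begin{proof}
Let $D$ be the set of realizations of $\tp(a/A)$, and let $\varphi(x,y)$ be a formula over $A$. The predicate $\sup_{x,x'\in D}|\varphi(x,y)-\varphi(x',y)|$ is definable over $A$ and vanishes on $M$. It vanishes on $B$, because $\tp(B/A)$ is approximately finitely satisfiable in $M$. Hence $\tp(a/A)$ has a unique extension to $AB$. So $a\ind_AB$, and transitivity applies.
\end{proof}

Let $U$ be an ultrafilter, and let $r$ be based on a model contained in each of the models $M_\nu$. By \L o\'s's theorem and definability of types,
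\begin{equation}\label{los}
(a_\nu)\models r\,|\textstyle\prod_UM_\nu\iff\tp(a_\nu/M_\nu)\to r\text{ in the cb-topology along }U.
\end{equation}

\begin{lem}[Lifting]\label{lem:lift}
Let the models $N_\nu$ all contain a separable model $M$. Then every type in finitely many variables over $N^*=\prod_UN_\nu$ is realized in $\fC^U$.
\end{lem}

\begin{proof}
Fix a non-algebraic type $q$ over $M$. Take a Morley sequence in $q$ of length $\omega$ over each $N_\nu$. By definability, these yield a Morley sequence $I$ in $q$ over $N^*$, lying in $\fC^U$.

Let $r$ be a type over $N^*$, based on a separable $M_1$ with $M\prec M_1\prec N^*$. Let $J$ be a Morley sequence in $q$ over $M_1$ of length $\omega_1$. A model atomic over $M_1J$ is non-separable, so it realizes $r|M_1$. The realization is atomic over $M_1J_0$ for some countably infinite $J_0\subseteq J$. We can enumerate $J_0$ so that $J_0\equiv_{M_1}I$. Hence $\fC^U$ contains a realization of $r|M_1$ that is atomic over $M_1I$. By Lemma~\ref{lem:dom} it realizes $r$.
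\end{proof}

\begin{lem}\label{lem:atomic}
If $\tp(c/M)$ is sharp and $a$ is a finite tuple atomic over $Mc$, then $\tp(a/M)$ is sharp.
\end{lem}

\begin{proof}
Put $r=\tp(a/M)$ and $s=\tp(c/M)$. Suppose that $r_\nu\to r$ in the cb-topology, but $d(r_\nu,r)>\eps$ for all $\nu$. Take $M'\succ M$ on which every $r_\nu$ is based, and $a_\nu\models r_\nu|M'$.

Choose a finite $c_0\subseteq c$ and a formula $\psi$ over $M$ such that $\psi(a,c_0)=0$, and every $x$ with $\psi(x,c_0)<1$ is within $\eps$ of a realization of $\tp(a/Mc)$. Choose $\eta>0$ so that moving the second argument by $\eta$ changes $\psi$ by less than $\frac12$. By sharpness, there is a cb-neighbourhood of $s$ whose members are within $\eta$ of $s$ on the coordinates of $c_0$. We may assume that it involves only the coordinates of a finite tuple $c_1$, where $c_0\subseteq c_1\subseteq c$.

Let $U$ be non-principal. By \eqref{los}, $(a_\nu)$ realizes $r|M'^U$. Apply Lemma~\ref{lem:lift} with $N_\nu\supseteq M'a_\nu$. We get tuples $c_{1,\nu}$ such that $(a_\nu,c_{1,\nu})$ realizes $\tp(ac_1/M)|M'^U$.

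By \eqref{los} again, for some $\nu$ we have $\psi(a_\nu,c_{0,\nu})<\frac12$, and there is $c'\models s|M'$ with $\|c_0'-c_{0,\nu}\|\le\eta$. Then $\psi(a_\nu,c'_0)<1$. So there is $a'$ within $\eps$ of $a_\nu$ with $a'c'\equiv_Mac$. By Lemma~\ref{lem:dom}, $a'\models r|M'$. This contradicts $d(r_\nu,r)>\eps$.
\end{proof}

\begin{prp}\label{prp:star}
Condition $(*)$ implies that $T$ is SFB.
\end{prp}

\begin{proof}
Consider the space of global types of $\omega$-sequences in the unit ball, with the cb-topology. By Fact~\ref{fct:frag}, for each $k$, every non-empty open set has a non-empty open subset of $d$-diameter at most $1/k$ on the first $k$ coordinates. Hence the sharp types are comeagre.

For each $k$, consider the types in which some $k$ coordinates are linearly independent modulo the model. They form a dense set, since far coordinates can be changed freely. The set is open, since
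$$\min_{\sum|\lambda_i|=1}\ \inf_m\Big\|\sum\lambda_ix_i-m\Big\|$$
is a cb-continuous function of the type. By Baire's theorem, some sharp type $s$ lies in all these sets.

Given a type $r$ in finitely many variables, take a separable $M$ on which $r$ and $s$ are based. Let $c\models s|M$, and let $N$ be separable and atomic over $Mc$. Then $N/M$ is infinite dimensional, so $N$ realizes $r|M$. By Lemma~\ref{lem:atomic}, $r$ is sharp.
\end{proof}

\section{Diffuse types}

\begin{dfn}
A \emph{null array} over $M$ is a sequence of finite rows $(x_{\nu,i})_{i\in I_\nu}$, $\nu<\omega$, such that
\begin{itemize}
\item each row is independent over $M$ and consists of tuples with symmetric types over $M$;
\item $\max_i\|x_{\nu,i}\|\to0$, and the row sums $\sum_ix_{\nu,i}$ are bounded.
\end{itemize}
A type is \emph{diffuse} if it is the $d$-limit of the types of the row sums of a null array over some model.
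\end{dfn}

A \emph{cone} over $M$ is a set of symmetric types over $M$, in a fixed tuple of variables, that is closed under convolution, scalar multiplication and bounded limits in the logic topology. We require that in each of its types all coordinates have the same norm. So the norm is continuous on a cone, and the unit sphere of a cone is compact.

\begin{lem}\label{lem:cone}
Every non-zero cone contains a diffuse type of norm one, given by a null array whose types belong to the cone.
\end{lem}

\begin{proof}
By Zorn's lemma and compactness, we may assume that the cone $\cC$ is a minimal non-zero cone. Let $\cC_\delta$ be the set of finite convolutions of members of $\cC$ of norm at most $\delta$. Put $\cC'=\bigcap_{\delta>0}\overline{\cC_\delta}$. Separate continuity of convolution shows that $\cC'$ is a cone.

If $r\in\cC$ is non-zero, then $\|r^{*m}\|\to\infty$ by \eqref{cotype}. So each $\cC_\delta$ meets the unit sphere, and by compactness so does $\cC'$. Therefore $\cC'=\cC$.

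By Fact~\ref{fct:frag} and Baire's theorem, the unit sphere of $\cC$ has a point $\rho$ at which the identity map from the logic topology to the $d$-topology is continuous. For each $\delta$, this point is a logic limit of norm one members of $\cC_\delta$. Hence it is a $d$-limit of them.
\end{proof}

\begin{lem}\label{lem:conc}
Let $(a_i)_{i\in I}$ be a finite $1$-unconditional sequence in $\fC$, with $\|\sum a_i\|\le R$ and $\max\|a_i\|\le\delta$. Let a random set $A\subseteq I$ contain each index independently with probability at most $\pi\in(0,1]$. Then $F(A)=\|\sum_{i\in A}a_i\|$ satisfies
$$\E F\le2C_0R\pi^{1/\kappa},\qquad\Var F\le\delta R.$$
\end{lem}

\begin{proof}
The function $F$ is monotone. Partition $I$ uniformly at random into $m=\lfloor1/\pi\rfloor$ parts $A_l$. By \eqref{cotype}, $\sum_lF(A_l)^\kappa\le(C_0R)^\kappa$. Hence $\E F(A)\le\E F(A_1)\le C_0Rm^{-1/\kappa}$, which gives the first bound.

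Put $\Delta_i=F(A)-F(A\setminus\{i\})\in[0,\delta]$. If $\phi$ is a norming functional for $\sum_{i\in A}a_i$, then $\Delta_i\le\phi(a_i)$ for $i\in A$. So $\sum_i\Delta_i\le R$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives $\Var F\le\E\sum_i\Delta_i^2\le\delta R$.
\end{proof}

Fix a null array over $M$ whose row sums have norm at most $R$, and an integer $n\ge1$. For each $\nu$, take copies $x_{\nu,i,t}$ of $x_{\nu,i}$, for $i\in I_\nu$ and $t<n$, all independent over $M$. For $f\colon I_\nu\to n$ put
$$u_\nu(f)=\sum_ix_{\nu,i,f(i)},\qquad v_\nu=\sum_{i,t}x_{\nu,i,t}.$$
The type of $(u_\nu(f),v_\nu)$ over $M$ does not depend on $f$. Note that $u_\nu(f)$ is a copy of the row sum, and that it is independent of $v_\nu-u_\nu(f)$.

\begin{prp}[Sampling]\label{prp:sample}
There are a tuple $v$ and a sequence $(u^j)_{j<\omega}$, indiscernible over $Mv$, with the following properties. The constant $C_1$ depends only on $C_0$ and $\kappa$.
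\begin{enumerate}
\item[(a)] $\tp(u^0v/M)$ is a cluster point of the sequence $\tp(u_\nu(f)v_\nu/M)$.
\item[(b)] Suppose that on some finite set of coordinates the types of the row sums converge in $d$ to $\rho$. Then for each $k\le n$, on these coordinates, $u^0,\dots,u^{k-1}$ are within $C_1R(k/n)^{1/\kappa}$ of the terms of a Morley sequence in $\rho$.
\item[(c)] $\|\sum_j\alpha_j(u^j-v/n)\|\le C_1Rn(\sum_j\alpha_j^2)^{1/2}$ for all finitely supported $(\alpha_j)$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose $f^0,f^1,\ldots\colon I_\nu\to n$ independently and uniformly at random. We show that each single instance of (b) or (c) holds for $v_\nu$ and the tuples $u_\nu(f^j)$, up to an error that tends to zero in probability. It suffices to estimate one coordinate at a time. Let $F$ be the function of Lemma~\ref{lem:conc} for that coordinate of row $\nu$. Its variance bound tends to zero as $\nu\to\infty$.

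For (b), let $A_j$ be the set of those $i$ with $f^j(i)=f^{j'}(i)$ for some $j'<j$. For $j<k$, this set contains each $i$ independently with probability at most $k/n$. In $u_\nu(f^j)$, replace the terms indexed by $A_j$ with new independent copies. This produces $k$ independent copies of the row sum, and it moves $u_\nu(f^j)$ by at most $2F(A_j)$. Now apply Lemma~\ref{lem:conc}.

For (c), assume $\sum\alpha_j^2=1$ and write
$$\sum_j\alpha_j\big(u_\nu(f^j)-v_\nu/n\big)=\sum_{t<n}\sum_iS_{i,t}x_{\nu,i,t},\qquad
S_{i,t}=\sum_j\alpha_j\big(1_{f^j(i)=t}-\tfrac1n\big).$$
For fixed $t$, the variables $S_{i,t}$ are independent. They have a common finitely supported law, which does not depend on $\nu$. Hoeffding's inequality gives $\Pr(|S_{i,t}|>s)\le2e^{-2s^2}$. By unconditionality,
$$\Big\|\sum_iS_{i,t}x_{\nu,i,t}\Big\|\le\int_0^\infty F\big(\{i:|S_{i,t}|>s\}\big)\,ds.$$
Only a fixed finite number of random sets occur here. By Lemma~\ref{lem:conc}, the integral is at most $2C_0R\int_0^\infty(2e^{-2s^2})^{1/\kappa}ds$, up to an error tending to zero in probability.

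The same estimates hold along any increasing tuple of indices $j$. So, for large $\nu$, any finite number of them hold simultaneously with arbitrarily small error. Conditions (a), (b) and (c) are closed in the logic topology. Compactness and Ramsey's theorem now give $v$ and $(u^j)$.
\end{proof}

\emph{From now on we assume that $T$ is SFB.}

\begin{prp}\label{prp:refl}
$\fC$ does not contain the spaces $\ell_1^n$ uniformly, and every model of $T$ is superreflexive.
\end{prp}

\begin{proof}
If the first statement fails, there is an indiscernible sequence isometric to the basis of $\ell_1$. Let $r_0$ be its average, based on $M$, and let $r=r_0*(-r_0)$. Let $\cC$ be the closure of the set of types $\alpha_1r*\dots*\alpha_kr$ over $M$. By separate continuity, $\cC$ is a cone on which $\|s*s'\|=\|s\|+\|s'\|$.

Take $\rho\in\cC$ and an array from Lemma~\ref{lem:cone}, and apply Proposition~\ref{prp:sample}. By (a), $\|v\|=n$ and $\|v-u^j\|=n-1$. By (b) and Observation~\ref{obs}, if $n$ is large, the average of $(u^j)$ is at distance less than $1$ from $\rho$. So over a model $M'$ containing $M$, $v$ and the $u^j$, there is $u'\models\rho|M'$ with $\|v-u'\|<n$. But $\rho$ is symmetric, so $\|v-u'\|=\|v+u'\|\ge\|v\|=n$. This is a contradiction.

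By Fact~\ref{fct:ban}(2), every model is reflexive. Since ultrapowers of models are models, every model is superreflexive.
\end{proof}

\section{A norming type}

\subsection{Adding the dual}

For $M\models T$ let $M^+=M\oplus_2M^*$. We equip it with the two coordinate projections, the original structure on the first summand, and the symmetric bilinear form
$$\langle(x,\xi),(y,\eta)\rangle=\xi(y)+\eta(x).$$
This form identifies $M^+$ isometrically with its own dual. Let $T^+$ be the theory of $\fC^+$.

\begin{lem}\label{lem:plus}
$T^+$ is uncountably categorical and SFB. For each $M\prec\fC$, the definable closure of $M$ in $\fC^+$ is an elementary submodel with first summand $M$, isomorphic to $M^+$.
\end{lem}

\begin{proof}
In a model of $T^+$, the second summand is isometrically a closed norming subspace of the dual of the first. By reflexivity it is the whole dual. So every model of $T^+$ has the form $M^+$. Hence $T^+$ is uncountably categorical, and $\fC^+$ is saturated.

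Conversely, superreflexivity gives $(M^*)^U=(M^U)^*$ \cite{Hei}. By the Keisler--Shelah theorem, every $M^+$ is therefore a model of $T^+$. Automorphisms of $\fC$ extend uniquely to $\fC^+$. So for $M\prec\fC$ we can choose an elementary embedding of $M^+$ into $\fC^+$ that is the identity on $M$.

If $\xi$ is a point of the unit ball of $M^*$ strongly exposed by $x\in M$, then by elementarity $\xi$ is the only norming functional of $x$ in $\fC^+$. Thus $\xi\in\dcl(M)$. The unit ball of a reflexive space is the closed convex hull of its strongly exposed points \cite[Chapter 5]{BL}. Hence $M^+=\dcl(M)$.

It follows that, for tuples from $\fC$, the $T$-type over $M$ determines the $T^+$-type over $M^+$, and the two $d$-metrics agree. The cb-topology of $T^+$ is the finer one. Moreover, if types converge to the type of such a tuple, then the norms of their second components tend to zero. So types of tuples from $\fC$ are sharp in $T^+$. Every finite tuple from $\fC^+$ is definable over a countable tuple from $\fC$. By Lemma~\ref{lem:atomic} for $T^+$, all types are sharp.
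\end{proof}

In the rest of this section we replace $T$ by $T^+$. For a model $M$, let $P_Mx$ be the unique element of $M$ such that $\langle P_Mx,m\rangle=\langle x,m\rangle$ for all $m\in M$. Then $P_M$ is a linear projection of norm one onto $M$. It satisfies $P_MP_N=P_M$ when $M\prec N$. Elements with symmetric type over $M$ lie in $\ker P_M$. Also,
\begin{equation}\label{pairing}
a\ind_Mb\implies\langle a,b\rangle=\langle P_Ma,P_Mb\rangle.
\end{equation}
Indeed, $\langle x,b-P_Mb\rangle$ vanishes for $x\in M$, and hence for $x=a$ by finite satisfiability.

Let $K$ be the constant of Fact~\ref{fct:ban}(3) for $\fC$.

\begin{lem}\label{lem:hoeff}
Let $(N_i)_{i\in I}$ be finitely many elementary extensions of $M$, independent over $M$. Then $\|\sum_i(P_{N_i}-P_M)\|\le K$.
\end{lem}

\begin{proof}
Fix unit vectors $a,b$. Take copies $N_{i,t}$ of $N_i$, for $t<n$, all independent over $M$. For $\omega\in n^I$ put $N(\omega)=(N_{i,\omega_i})_i$. Choose elements $a(\omega)$, and then elements $b(\omega)$, such that
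$$a(\omega)N(\omega)\equiv_Ma(N_i)_i,\qquad b(\omega)N(\omega)\equiv_Mb(N_i)_i.$$
Choose each of them independent, over its $N(\omega)$, from all the $N_{i,t}$ and from all earlier choices.

If $\omega$ and $\omega'$ agree nowhere, then $a(\omega)\ind_Mb(\omega')$. If they agree only at $i$, then $a(\omega)$ and $b(\omega')$ are independent over $N_{i,\omega_i}$. By \eqref{pairing}, $\langle a(\omega),b(\omega')\rangle$ equals $\langle P_Ma,b\rangle$ in the first case and $\langle P_{N_i}a,b\rangle$ in the second. For independent uniformly distributed $\omega,\omega'$ we have
$$\E\big\langle(\Pi a)(\omega),b(\omega)\big\rangle=\sum_i\Big(\E\big[\langle a(\omega),b(\omega')\rangle\mid\omega_i=\omega_i'\big]-\E\langle a(\omega),b(\omega')\rangle\Big).$$
The left side is at most $K$. As $n\to\infty$, the right side tends to $\langle\sum_i(P_{N_i}-P_M)a,b\rangle$.
\end{proof}

\subsection{Pairing types}

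For $1$-types $r,s$ based on $M$, put
$$[r,s]=\max\{\langle a,b\rangle:a\models r|M,\ b\models s|M\}.$$
This does not depend on $M$. We have $|[r,s]-[r',s]|\le d(r,r')\|s\|$. For symmetric types, using \eqref{pairing},
\begin{equation}\label{mono}
0\le[r,s]\le[r*r',s]\le[r,s]+[r',s].
\end{equation}

\begin{dfn}
An \emph{upper type} is a symmetric $1$-type whose Morley sequence $(z_j)$ satisfies $\|\sum\alpha_jz_j\|\le C(\sum\alpha_j^2)^{1/2}$ for some constant $C$ and all scalars.
\end{dfn}

Upper types are closed under convolution and scalar multiplication.

\begin{prp}\label{prp:pairs}
If $r$ is a diffuse $1$-type of norm one, then $[r,\zeta]>0$ for some upper type $\zeta$.
\end{prp}

\begin{proof}
Take a null array for $r$ over a model $M$. Consider one row $(x_i)$, and put $\delta=\max\|x_i\|$. Choose models $N_i\supseteq Mx_i$ independent over $M$, and a unit vector $y$ with $\langle\sum x_i,y\rangle=\|\sum x_i\|$. Put $y_i=(P_{N_i}-P_M)y$. Then $P_My_i=0$, $\|\sum y_i\|\le K$, and $\sum\langle x_i,y_i\rangle=\|\sum x_i\|$.

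Subtract from the family $(x_i,y_i)_i$ an independent copy of itself. We obtain independent symmetric pairs $(\tilde x_i,\tilde y_i)$ with
$$\Big\|\sum\tilde y_i\Big\|\le2K,\qquad\sum\langle\tilde x_i,\tilde y_i\rangle=2\Big\|\sum x_i\Big\|,\qquad|\langle\tilde x_i,\tilde y_i\rangle|\le8\delta.$$
By \eqref{cotype}, only $O(\delta^{-1/2})$ of the $\tilde y_i$ have norm greater than $\delta^{1/(2\kappa)}$. Replace these by $0$. This does not increase $\|\sum\tilde y_i\|$, and it changes the sum of the pairings by $O(\delta^{1/2})$.

Doing this in every row gives a null array of pairs. The first coordinates of its row sums have types converging in $d$ to $r*r$. By \eqref{pairing}, the pairing of the two coordinates of the row sums tends to $2$.

Apply Proposition~\ref{prp:sample} to get an indiscernible sequence of pairs $(u^j,w^j)$. By (a), $\langle u^j,w^j\rangle=2$ and $\|w^j\|\le2K$. By (b) and Observation~\ref{obs}, we can take $n$ so large that the average of $(u^j)$ is at distance less than $1/(2K)$ from $r*r$.

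Let $M'\succ M$ contain the sequence, and let $(u,w)$ realize its average over $M'$. There is $u'\models(r*r)|M'$ with $\|u-u'\|<1/(2K)$. Then $\langle u',w\rangle>1$. Let $w'$ be a copy of $w$ over $M'$, independent of $u'w$, and put $\zeta=\tp(w-w'/M')$.

By \eqref{pairing}, $\langle u',w'\rangle=0$. So $2[r,\zeta]\ge[r*r,\zeta]>1$. A Morley sequence in $\zeta$ is isometric to $(w^{2j}-w^{2j+1})_j$. Hence $\zeta$ is an upper type, by (c).
\end{proof}

We next make this uniform and remove the assumption that $r$ is diffuse. For this we need a compact space that represents all symmetric types of norm one, whatever their parameters.

Fix an $\aleph_1$-saturated model $M$. Let $\cE$ be the set of types over $M$ of sequences $\bar x=(x^l)_{l<\omega}$ that are invariant under permutations and sign changes of the terms. This is a cone. If $\tp(\bar x/M)\in\cE$, then $\Av(\bar x)$ is a symmetric type of norm $\|x^0\|$. Every symmetric global $1$-type arises in this way, from a Morley sequence over a large enough model.

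\begin{lem}\label{lem:E}
\begin{enumerate}
\item Let $\bar x,\bar y$ have types in $\cE$. Suppose that $\tp(\bar x\bar y/M)$ is invariant under permuting each sequence separately, as happens when $\bar x\ind_M\bar y$. Then $\Av(\bar x+\bar y)=\Av(\bar x)*\Av(\bar y)$.
\item If $\zeta$ is based on $M$, the function $\tp(\bar x/M)\mapsto[\Av(\bar x),\zeta]$ is lower semicontinuous on $\cE$ in the logic topology.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any sequence of pairs $(x^l,y^{l'})$ with distinct first indices and distinct second indices is indiscernible. Two such sequences have subsequences that can be interleaved to form a third. So $\varphi(x^l,y^{l'},b)$ has a double limit as $l,l'\to\infty$. Along the diagonal, this limit is given by the average of the pairs $(x^l,y^l)$. As an iterated limit, it is given by the independent product of $\Av(\bar x)$ and $\Av(\bar y)$.

(2) Take a bounded family $\bar x_\nu$ with types in $\cE$, and an ultrafilter $U$ on its index set. The sequence $\bar x=(\bar x_\nu)$ in $\fC^U$ realizes the limit type over $M$. Choose models $M_\nu\supseteq M\bar x_\nu$, elements $b_\nu\models\Av(\bar x_\nu)|M_\nu$, and models $N_\nu\supseteq M_\nu b_\nu$. By Fact~\ref{fct:av}(1), $b=(b_\nu)$ realizes $\Av(\bar x)$ over $\prod_UM_\nu$.

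By Lemma~\ref{lem:lift}, there is $z=(z_\nu)$ realizing $\zeta|\prod_UM_\nu$ such that $\langle b,z\rangle=[\Av(\bar x),\zeta]$. By \eqref{los} and sharpness of $\zeta$, we may choose the representatives so that $z_\nu\models\zeta|M_\nu$. Therefore $[\Av(\bar x),\zeta]\le\lim_U[\Av(\bar x_\nu),\zeta]$.
\end{proof}

\begin{thm}\label{thm:norming}
There is an upper type $\zeta$ such that $\|r\|\le[r,\zeta]$ for every symmetric $1$-type $r$ over any model.
\end{thm}

\begin{proof}
Let $\cS$ be the set of $\tp(\bar x/M)\in\cE$ such that $[\Av(\bar x),\zeta]=0$ for all upper types $\zeta$ based on $M$. By Lemma~\ref{lem:E} and \eqref{mono}, $\cS$ is a cone.

It suffices to show that $\cS=\{0\}$. For then the open sets $\{[\Av(\bar x),\zeta]>1\}$, with $\zeta$ an upper type based on $M$, cover the unit sphere of $\cE$. Finitely many of them suffice, and by \eqref{mono} the convolution of the corresponding upper types is as required.

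So suppose $\cS\ne\{0\}$. Take $\rho\in\cS$ and a null array from Lemma~\ref{lem:cone}. Fix $\bar a\models\rho$ and put $r=\Av(\bar a)$.

\emph{Step 1: $r$ pairs with an upper type.} Moving each row by an automorphism over $M$, we may assume that the row sums converge coordinatewise to $\bar a$. By Observation~\ref{obs}, their averages converge in $d$ to $r$. By Lemma~\ref{lem:E}(1), these averages are convolutions of symmetric types whose norms tend uniformly to zero. So $r$ is diffuse. Proposition~\ref{prp:pairs} gives an upper type $\zeta$ with $[r,\zeta]>0$. It is based on some separable model $B$, which need not lie in $M$.

By Observation~\ref{obs}, there are $k$ and $\delta>0$ such that $[\Av(\bar u),\zeta]>0$ for every indiscernible sequence $\bar u$ whose first $k$ terms are within $\delta$ of those of $\bar a$.

\emph{Step 2: $\zeta$ pairs with a member of $\cS$ that is independent of $B$.} Apply Proposition~\ref{prp:sample} to the array for $\rho$. We get a tuple $\bar v$ and an indiscernible sequence of tuples $(\bar u^j)_j$. Let $M'\succ M$ contain them all, and let $\bar u$ realize the average of $(\bar u^j)_j$ over $M'$. Then $\bar u\bar v\equiv_M\bar u^0\bar v$.

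By (a), the types of $\bar u$, $\bar v-\bar u$ and $\bar v$ over $M$ lie in $\cS$. Also by (a), $\bar u$ and $\bar v-\bar u$ satisfy the hypothesis of Lemma~\ref{lem:E}(1), which is a closed condition. Hence
\begin{equation}\label{factor}
\Av(\bar v)=\Av(\bar u)*\Av(\bar v-\bar u).
\end{equation}

Now use (b) and Observation~\ref{obs} for the restriction of $\rho$ to its first $k$ coordinates. If $n$ is large enough, there is $\bar a'\models\rho|M'$ whose first $k$ terms are within $\delta$ of those of $\bar u$. In particular $\bar a'\ind_M\bar v$.

Moving $\bar a',\bar u,\bar v$ by an automorphism over $M$, we may assume $\bar a'=\bar a$. By a further automorphism over $M\bar a$, we may assume $\bar v\ind_{M\bar a}B$. Then $\bar v\ind_MB$. By the choice of $k$ and $\delta$, together with \eqref{mono} and \eqref{factor},
$$[\Av(\bar v),\zeta]\ge[\Av(\bar u),\zeta]>0.$$

\emph{Step 3: moving $\zeta$ into $M$.} Choose a separable $M_1\prec M$ with $\bar v\ind_{M_1}M$. Then $\bar v\ind_{M_1}B$. By saturation there is $B'\subseteq M$ with $B'\equiv_{M_1}B$. By stationarity, $B'\equiv_{M_1\bar v}B$. The corresponding conjugate $\zeta'$ of $\zeta$ is an upper type based on $M$, and $[\Av(\bar v),\zeta']>0$. This contradicts $\tp(\bar v/M)\in\cS$.
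\end{proof}

We write $s\approx_Ct$ to mean $C^{-1}t\le s\le Ct$.

\begin{cor}\label{cor:l2}
There is a constant $C$ such that, for every model $M$ and all $b_1,\dots,b_m\in\ker P_M$ independent over $M$,
$$\Big\|\sum b_i\Big\|\approx_C\Big(\sum\|b_i\|^2\Big)^{1/2}.$$
\end{cor}

\begin{proof}
Let $\zeta$ be as in Theorem~\ref{thm:norming}, with upper constant $C_2$. Suppose first that the $b_i$ have symmetric types. Passing to a non-forking extension, we may assume that $\zeta$ is based on $M$. Choose $z_i\models\zeta|M$ with $\langle b_i,z_i\rangle\ge\|b_i\|$, so that the pairs $(b_i,z_i)$ are independent. By \eqref{pairing},
$$\sum\|b_i\|^2\le\Big\langle\sum b_i,\sum\|b_i\|z_i\Big\rangle\le C_2\Big\|\sum b_i\Big\|\Big(\sum\|b_i\|^2\Big)^{1/2}.$$

In general, let $N\succ M$ contain the $b_i$, and let $(b_i')$ be a copy of $(b_i)$ independent of $N$ over $M$. By \eqref{pairing}, $P_N(b_i-b_i')=b_i$, so $\|b_i\|\le\|b_i-b_i'\|$. The symmetric case now gives
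$$\Big(\sum\|b_i\|^2\Big)^{1/2}\le2C_2\Big\|\sum b_i\Big\|.$$

For the other inequality, take independent models $N_i\supseteq Mb_i$ and a unit vector $y$ norming $\sum b_i$. The elements $y_i=(P_{N_i}-P_M)y$ are independent and lie in $\ker P_M$. By the inequality just proved and Lemma~\ref{lem:hoeff}, $(\sum\|y_i\|^2)^{1/2}\le2C_2K$. Hence
$$\Big\|\sum b_i\Big\|=\sum\langle b_i,y_i\rangle\le2C_2K\Big(\sum\|b_i\|^2\Big)^{1/2}.\qedhere$$
\end{proof}

Since the constant does not depend on the model, we can pass from independent vectors to arbitrary ones.

\begin{prp}\label{prp:hilbert}
For every model $M$, the space $\ker P_M$ is $C^6$-isomorphic to a Hilbert space.
\end{prp}

\begin{proof}
Let $b=(b_1,\dots,b_m)$ be any tuple from $\ker P_M$, and let $k\ge m$. Take copies $b^\sigma$ of $b$, for $\sigma\in\{\pm1\}^k$, independent over $M$. Define $m$-tuples
$$g^j=2^{-k/2}\sum_\sigma\sigma_jb^\sigma\qquad(1\le j\le k).$$
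The type of $(g^j)_j$ is invariant under permutations and sign changes of the tuples $g^j$. By Corollary~\ref{cor:l2},
$$\|g_i^j\|\approx_C\|b_i\|,\qquad\Big\|\sum_{i\le m}g_i^i\Big\|\approx_C\Big(\E_\sigma\Big\|\sum_{i\le m}\sigma_ib_i\Big\|^2\Big)^{1/2}.$$

By compactness there is an infinite sequence $(g^j)$ with the same invariance and the same estimates. Its average is symmetric. By Fact~\ref{fct:av}(3), we may assume that it is a Morley sequence in a symmetric type over some model $M'$. Corollary~\ref{cor:l2}, now applied over $M'$, gives $\|\sum_ig_i^i\|\approx_C(\sum_i\|g_i^i\|^2)^{1/2}$. Therefore
$$\Big(\E_\sigma\Big\|\sum\sigma_ib_i\Big\|^2\Big)^{1/2}\approx_{C^3}\Big(\sum\|b_i\|^2\Big)^{1/2}.$$
So $\ker P_M$ has type $2$ and cotype $2$ with constant $C^3$, and Fact~\ref{fct:ban}(4) applies.
\end{proof}

\section{On Henson's Conjecture}

We return to the original theory $T$.

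\begin{proof}[Proof of Theorem~\ref{main}]
Part (A) is Proposition~\ref{prp:minimal}, part (C) is Proposition~\ref{prp:star}, and part (B)(i) is Proposition~\ref{prp:refl}.

For (B)(ii), let $M\prec N\prec\fC$, and let $M^+\prec\fC^+$ be as in Lemma~\ref{lem:plus}. An element $x\in\fC$ pairs to zero with every element of $M$. So the same is true of $P_{M^+}x$, which therefore lies in $M$. Thus $P_{M^+}$ restricts to a norm one projection of $N$ onto $M$. Its kernel is a closed subspace of $\ker P_{M^+}$, so Proposition~\ref{prp:hilbert} applies to it.

For (B)(iii), Fact~\ref{fct:ban}(1) gives a sequence $(a_n)$ in $M_0$ whose spreading model is isometric to the basis of $\ell_s$. Let $p$ be a cluster point of the types $\tp(a_n/M_0)$. A Morley sequence $(e_j)$ in $p$ is then isometric to the basis of $\ell_s$. The differences $e_{2j}-e_{2j+1}$ span a copy of $\ell_s$ inside $\ker P_{M_0^+}$. Hence $s=2$.

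Now let $\lambda$ be uncountable, and let $I$ be a Morley sequence in $p$ of length $\lambda$. A model prime over $M_0\cup I$ has density $\lambda$. It is minimal over $M_0\cup I$, by part (A) applied to the linear span of this set. By categoricity, every model of density $\lambda$ is isomorphic to it.
\end{proof}

We end with remarks on the scope of the theorem and on what remains open.

\begin{rmk}\label{rmk:examples}
Suppose that $\fC=E\oplus H$, where $H$ is a Hilbert space and every elementary submodel contains $E$. Suppose also that every orthogonal transformation of $H$, extended by the identity on $E$, is an automorphism. Then $(*)$ holds: if $N/M$ is infinite dimensional, any finite tuple can be moved into $N$ by an orthogonal transformation fixing $M\cap H$. This covers the modular sums satisfying the criterion of Henson and Raynaud \cite[Section 2]{HR}.
\end{rmk}

\begin{rmk}
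Two natural strengthenings of (B)(ii) are false. The prime model need not be isomorphic to a Hilbert space, by the examples in \cite{HR}. The complement need not be isometric to a Hilbert space either. To see this, take $H\oplus_\infty H$ with the two coordinate projections and the map exchanging the coordinates. This theory is uncountably categorical and satisfies $(*)$. Its quotients $N/M$, and the kernels of the projections above, have the form $H'\oplus_\infty H'$.
\end{rmk}

\begin{rmk}
By Theorem~\ref{main}, a counterexample to Conjecture~\ref{cnj} would have separable models $M\prec N$ such that $N/M$ is infinite dimensional and $N$ omits a type over $M$. The same is true of a theory with no $\ell_2$ type over its prime model. We ask whether every uncountably categorical Banach theory is SFB; this would be an analogue of Zilber's theorem. We have also not shown that the type in (B)(iii) can be chosen minimal wide, and we have not determined the number of separable models.
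\end{rmk}

\end{document}
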